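# The decomposition groups of Wehler hypersurfaces and Enriques sextics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Noether–Castelnuovo theorems for decomposition groups in dimension $n\geq3$. If $X\subset\mathbb A^n$ is very general of degree two in each variable, then $\operatorname{Dec}(X)$ is generated by maps which change one coordinate, and the relations are generated by those involving two coordinates. If $X\subset\mathbb P^3$ is a very general Enriques sextic, then $\operatorname{Dec}(X)$ is generated by de Jonquières involutions. We also show that every birational map between Enriques sextics extends to a Cremona transformation.

## 1. Introduction

### 1.1. Preliminaries

The ground field is $\mathbb C$. A *pair* $(Y,X)$ is a normal variety with a prime divisor. A *birational map of pairs* is a birational map of the varieties which induces a birational map of the divisors.

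**Definition 1.1.** The *decomposition group* $\operatorname{Dec}(X)\subset\operatorname{Bir}(Y)$ is the group of birational self-maps of $(Y,X)$. The *inertia group* $\operatorname{Ine}(X)$ is the kernel of $\operatorname{Dec}(X)\to\operatorname{Bir}(X)$.

Every subfield of the local ring $\mathcal O_{Y,X}$ embeds in $\mathbb C(X)$ by restriction.

**Definition 1.2.** A *ruling* of $(Y,X)$ is a field $\mathbb C\subset R\subset\mathcal O_{Y,X}$ such that $\mathbb C(Y)=R(t)$ for some $t$ and $[\mathbb C(X):R]=2$. We write $\tau_R$ for the resulting involution of $X$. Let $J_R\subset\operatorname{Dec}(X)$ be the subgroup acting trivially on $R$, and let $T_R=J_R\cap\operatorname{Ine}(X)$. The elements of $J_R\setminus T_R$ are called *de Jonquières involutions* (see Lemma 2.1).

Geometrically, a ruling is a birational $\mathbb P^1$-bundle structure for which $X$ is a bisection. We study two classical families.

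A *Wehler hypersurface* $X\subset\mathbb A^n$ is given by a polynomial of degree two in each variable. We identify it with its closure in $(\mathbb P^1)^n$. Forgetting $x_i$ defines a ruling $R_i$, and we put $J_i=J_{R_i}$. If the equation of $X$ is $px_i^2+qx_i+r=0$, then $J_i$ is generated by the maps
$$x_i\mapsto -x_i-\frac qp,\qquad x_i\mapsto\frac{\alpha x_i-\beta r}{\beta p\,x_i+\alpha+\beta q},\qquad (\alpha:\beta)\in\mathbb P^1(R_i).$$

An *Enriques sextic* is an irreducible surface
$$x_0^2x_1^2x_2^2+x_0^2x_1^2x_3^2+x_0^2x_2^2x_3^2+x_1^2x_2^2x_3^2+x_0x_1x_2x_3\,q(x_0,\dots,x_3)=0$$
in $\mathbb P^3$, with $q$ quadratic, which is birational to an Enriques surface. Every complex Enriques surface has such a model [MMV].

### 1.2. Motivation

**1.2.1. Plane curves.** The Noether–Castelnuovo theorem says that linear and quadratic maps generate $\operatorname{Bir}(\mathbb P^2)$. The same holds inside $\operatorname{Dec}(X)$ for a smooth cubic (Pan [P07]), for a line (Hedén–Zimmermann [HZ]), and for a conic or rational cubic (Ducat–Hedén–Zimmermann [DHZ]). Blanc [Bl] found generators for the inertia group of a smooth cubic.

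**1.2.2. Higher dimensions.** For $n\geq3$ the group $\operatorname{Bir}(\mathbb P^n)$ is not generated in bounded degree [P99], nor by linear and de Jonquières maps [BLZ]. For $n\geq4$ it is not generated by involutions [LS]. One may ask whether a Noether–Castelnuovo theorem survives for large decomposition groups.

Corti–Kaloghiros [CK] factor volume preserving maps into Sarkisov links, but the links must then be classified. Araujo–Corti–Massarenti [ACM] do this in several cases. For a very general hypersurface of degree $n+1$ in $\mathbb P^n$ they find that $\operatorname{Dec}(X)$ is trivial. For a very general one-nodal quartic surface it is a single group $J_R$. We know of no earlier determination of $\operatorname{Dec}(X)$, for a non-ruled hypersurface in dimension $n\geq3$, when its image in $\operatorname{Bir}(X)$ contains a non-abelian free group.

**1.2.3. Gizatullin's problem.** Gizatullin asked which automorphisms of a smooth quartic surface extend to Cremona transformations. Oguiso [Og] showed that some do not. See [APZ] for Picard rank two, and [AGP] for K3 surfaces in other Fano threefolds. We answer the corresponding question for all Enriques sextics.

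### 1.3. Main results

**Theorem 1.** *Let $n\geq3$ and let $X\subset\mathbb A^n$ be a very general Wehler hypersurface. Then*
$$\operatorname{Dec}(X)=\langle J_1,\dots,J_n\rangle.$$

Let $G_{ij}\subset\operatorname{Dec}(X)$ consist of the maps which change only $x_i$ and $x_j$. It is the decomposition group of a plane curve of genus one over the field $F_{ij}=\mathbb C(x_k\mid k\neq i,j)$. All relations come from these plane groups.

**Theorem 2.** *In the setting of Theorem 1 we have $G_{ij}=\langle J_i,J_j\rangle$. Moreover, $\operatorname{Dec}(X)$ is the quotient of the free product of the $G_{ij}$, for $i<j$, obtained by identifying the copies of each $J_i$.*

**Theorem 3.** *Let $X\subset\mathbb P^3$ be a very general Enriques sextic. Then $\operatorname{Ine}(X)$ is generated by the groups $T_R$, and $\operatorname{Dec}(X)$ is generated by finitely many of the groups $J_R$. In particular, every element of $\operatorname{Dec}(X)$ is a product of de Jonquières involutions preserving $X$.*

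**Theorem 4.** *Every birational map between two Enriques sextics is induced by a Cremona transformation of $\mathbb P^3$. In particular, $\operatorname{Dec}(X)\to\operatorname{Bir}(X)$ is surjective for every Enriques sextic.*

Theorems 1–3 rest on a single proposition, proved in §2. Its proof adapts the classical Noether–Fano untwisting argument. The main point is that we only need to work in codimension one on the base of a ruling, and that each untwisting step takes place on a ruled surface over a function field. No flips or flops have to be classified.

**Remark 1.3.** Unlike in [DHZ], the degrees of the generators cannot be bounded (§5). Theorem 4 needs no generality assumption, but we do not obtain generators for Enriques surfaces containing $(-2)$-curves.

## 2. The main Proposition

### 2.1. Rulings and links

The first lemma is classical; compare [ACM, Theorem B].

**Lemma 2.1.** *Let $R$ and $R'$ be rulings of $(Y,X)$ and $(Y',X')$.*

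1. *Any birational map $X\dashrightarrow X'$ conjugating $\tau_R$ to $\tau_{R'}$ extends to a birational map of pairs taking $R$ to $R'$.*
2. *The group $T_R\simeq\mathbb C(X)^\times/R^\times$ has index two in $J_R$. Every element of $J_R\setminus T_R$ is an involution inducing $\tau_R$.*

*Proof.* The divisor $X$ is a closed point of degree two on $\mathbb P^1_R$. So in a suitable coordinate $\mathcal O_{Y,X}=R[z]_{(z^2-\delta)}$. By rescaling $z$, we can take $\delta$ to be any element of $R$ whose square root generates $\mathbb C(X)$. This proves (1).

The stabiliser of this point in $\mathrm{PGL}_2(R)$ consists of the maps
$$z\mapsto\pm\frac{\alpha z+\beta\delta}{\beta z+\alpha}.$$
Those with a plus sign form $T_R$ and correspond to $\alpha+\beta\sqrt\delta$. The others have trace zero. ∎

Two rulings are *linked over $F$* if they have the form $F(x)$ and $F(y)$ with $\mathbb C(Y)=F(x,y)$.

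A divisor class $L$ of degree two on a genus one curve $E/F$ defines a double cover $E\to\mathbb P^1_F$. We call its involution $\tau_L$.

**Lemma 2.2.** *Let $R=F(x)$ be a ruling. Suppose that $\mathbb C(X)=F(E)$ for a genus one curve $E/F$, and write $\tau_R=\tau_L$.*

1. *For each class $L'\neq L$ of degree two, there is a ruling $R'$ linked to $R$ over $F$ with $\tau_{R'}=\tau_{L'}$. It is unique up to the action of $T_R$.*
2. *For any third class $L''$ of degree two, there is a ruling with involution $\tau_{L''}$ which is linked over $F$ to both $R$ and $R'$.*

*Proof.* (1) The classes $L,L'$ embed $E$ in $\mathbb P^1_F\times\mathbb P^1_F$ with bidegree $(2,2)$. The two projections are linked rulings of this pair, and Lemma 2.1 transports them to $(Y,X)$.

Suppose $F(y)$ and $F(y')$ are two solutions. We may choose $y'$ to have the same restriction to $X$ as $y$. Then the $R$-automorphism $y\mapsto y'$ lies in $T_R$.

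(2) Write $R'=F(y)$, and map $E$ to $(\mathbb P^1_F)^3$ by the three classes, with coordinates $x,y,z$. Since $h^0(L+L'+L'')=6<8$, some nonzero form $\Phi$ of tridegree $(1,1,1)$ vanishes on $E$. No nonzero form of bidegree $(1,1)$ in two of the variables vanishes on $E$. Hence the coefficient in $\Phi$ of each variable is nonzero on $E$.

Solving $\Phi(x,y,z)=0$ for $z$ therefore gives an element of $\mathcal O_{Y,X}$ with the required restriction to $X$. Any two of $x,y,z$ generate $\mathbb C(Y)$ over $F$, so $F(z)$ is the required ruling. ∎

### 2.2. The statement

Let $\iota$ be the involution of $(\mathbb P^1)^m$ which changes the sign of every affine coordinate. Either let $n\geq3$ and $\Gamma=\{1\}$, or let $n=3$ and $\Gamma=\langle\iota\rangle$. Put $Q_m=(\mathbb P^1)^m/\Gamma$.

For the rest of this section,
$$Y=Q_n,\qquad X=\widetilde X/\Gamma,$$
where $\widetilde X\subset(\mathbb P^1)^n$ is a smooth invariant hypersurface of multidegree $(2,\dots,2)$ on which $\Gamma$ acts freely. The variety $Y$ is smooth except for possible points of type $\frac12(1,1,1)$, and these do not lie on $X$. There is a rational bicanonical form $\omega$ on $Y$ with divisor $-2X$. The projections $Y\to Q_{n-1}$ give the *coordinate rulings* $R_1,\dots,R_n$.

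A map $X\dashrightarrow Q_{n-1}$ of degree two is a *standard cover* if $X$ is birational over $Q_{n-1}$ to $X_\delta/\Gamma$, where:

- $X_\delta=\{z^2=\delta\}$ lies in the bundle $P=\mathbb P(\mathcal O\oplus\mathcal O(2,\dots,2))$ over $(\mathbb P^1)^{n-1}$, and $\delta$ has multidegree $(4,\dots,4)$;
- $X_\delta$ is smooth, except possibly for transversal ordinary double points along a smooth subvariety of codimension three in $X_\delta$;
- if $\Gamma\neq\{1\}$, then $\iota$ acts on $z$ by $-1$ and acts freely on $X_\delta$.

The $n-1$ composite maps $X\dashrightarrow Q_{n-2}$ have generic fibres of genus one. We call them the *fibrations* of the cover, and we identify fibrations which define the same subfield of $\mathbb C(X)$.

**Proposition 2.3.** *Let $\mathcal I$ be a set of birational involutions of $X$ satisfying the following conditions.*

- **(A)** *Each $\tau\in\mathcal I$ is the involution of a given standard cover.*
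- **(B)** *On the generic fibre $E$ of any fibration of such a cover, all divisors have even degree.*
- **(C)** *For every class $L$ of degree two on such an $E$, we have $\tau_L\in\mathcal I$, and the fibration is also a fibration of the cover given for $\tau_L$.*

*Then every ruling $R$ with $\tau_R\in\mathcal I$ is joined to a coordinate ruling by a chain of links over the bases of these fibrations.*

The conditions are checked in Lemma 3.1 for Wehler hypersurfaces and in Lemma 4.2 for Enriques sextics.

### 2.3. Proof of Proposition 2.3

Let $\mathcal H_i$ be the pencil of fibres of the $i$-th projection $Y\to Q_1$. Fix positive real numbers $c_1,\dots,c_n$ which are linearly independent over $\mathbb Q$. Put $\mathcal M=\sum c_i\mathcal H_i$, and let $M=\sum c_iH_i$ with $H_i\in\mathcal H_i$ general. On any other model, these symbols denote strict transforms.

The *degree* of a ruling is $d(R)=M\cdot C$, where $C\subset Y$ is a general fibre. Only finitely many values of $d$ lie below any given bound.

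Fix a ruling $R$ with $\tau_R\in\mathcal I$. Put $\mu=d(R)/2$, and let $B=Q_{n-1}$ be the base of its standard cover.

Call a divisorial valuation $v$ *crepant* if $v(\omega)=0$. Every prime divisor of $Y$ other than $X$ is crepant. We use the following standard fact about a smooth divisor on a smooth variety. All exceptional discrepancies are nonnegative. Those equal to zero arise by blowing up a prime divisor $Z$ of the boundary, and then repeatedly blowing up the intersection of the boundary with the last exceptional divisor.

**Lemma 2.4.** *There are a smooth open set $B^\circ\subset B$, with complement of codimension at least two, and a $\mathbb P^1$-bundle $\pi\colon V\to B^\circ$ representing $R$, such that:*

1. *the transform $X_V$ is smooth and finite over $B^\circ$, and $\operatorname{div}_V\omega=-2X_V$;*
2. *every prime divisor of $Y$ has a centre on $V$;*
3. *every crepant valuation $v$ which is exceptional over $V$ satisfies*
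$$v(\mathcal M)\leq\mu\,v(X_V).\tag{2.1}$$

*Proof.* By Lemma 2.1, $(Y,X)$ is birational to $(P/\Gamma,X_\delta/\Gamma)$, with $R$ corresponding to the projection to $B$.

This second pair has nonnegative exceptional discrepancies, and discrepancy zero occurs only over prime divisors of $X_\delta/\Gamma$. Indeed, the points of type $\frac12(1,1,1)$ are terminal and lie off the boundary. Blowing up the double locus of $X_\delta$ gives a log resolution whose exceptional divisor has discrepancy $3-2=1$.

Each of the two pairs carries a bicanonical form whose divisor is $-2$ times the boundary. On a common resolution $W$, both forms lie in the one-dimensional space $H^0(2K_W+2X_W)$, so they are proportional. It follows that every prime divisor of $Y$ has a centre of codimension at most one on $B$. Thus (2) holds for any choice of $B^\circ$ and $V$. After removing a set of codimension two from $B$, the model $P/\Gamma$ satisfies (1).

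Suppose now that $m=\operatorname{mult}_Z\mathcal M>\mu$ for a prime divisor $Z\subset X_V$, and localise at the generic point of $D=\pi(Z)$. Since $M$ has degree $2\mu$ on the fibres, $Z\to D$ has degree one. Blow up $Z$ and contract the old fibre.

The transform of the old fibre meets $X_V$ with intersection number one, so this elementary transformation preserves (1). It changes the local intersection number over $D$ of two general members of $\mathcal M$ by
$$(2\mu-m)^2-m^2<0.$$
These intersection numbers lie in the discrete set $\sum c_ic_j\mathbb Z_{\geq0}$, and only finitely many divisors $D$ are involved. So after finitely many steps, removing sets of codimension two as necessary, we have $\operatorname{mult}_Z\mathcal M\leq\mu$ for all $Z$.

A valuation $v$ as in (3) is obtained by $j$ successive blow-ups over some $Z$, and $v(X_V)=j$. Multiplicities do not increase along this sequence, so $v(\mathcal M)\leq j\mu$. ∎

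The divisor $M-\mu X_V$ has degree zero on the fibres of $\pi$. Hence
$$M-\mu X_V\sim_{\mathbb R}\pi^*(a_1h_1+\dots+a_{n-1}h_{n-1}),\tag{2.2}$$
where the $h_i$ are the fibre classes of the projections $B\to Q_1$.

Let $F_i\subset R$ be the function field of the $Q_{n-2}$ obtained by forgetting the $i$-th coordinate of $B$. The set $B\setminus B^\circ$ has dimension at most $n-3$, so it misses the generic fibre $\mathbb P^1_{F_i}$ of $B\to Q_{n-2}$. The generic fibre $\Sigma_i$ of $V\to Q_{n-2}$ is therefore a Hirzebruch surface over $F_i$.

**Lemma 2.5.**

1. *If all $a_i\geq0$, then $R$ is a coordinate ruling. If moreover $\Gamma=\{1\}$, then $d(R)=\min c_j$.*
2. *If $a_i<0$, then $\Sigma_i\simeq\mathbb P^1_{F_i}\times\mathbb P^1_{F_i}$, and its second projection is a ruling of smaller degree than $R$.*
3. *If $a_i>0$, then every ruling $F_i(y)\neq R$ has larger degree than $R$.*

*Proof.* (1) By (2.2), there is $u\in\mathbb C(Y)^\times\otimes\mathbb R$ with
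$$\operatorname{div}_V(u)+M-\mu X_V\geq0.$$
The same inequality then holds on $Y$. This is clear along the prime divisors of $Y$ which are also divisors on $V$. Any other prime divisor $v$ of $Y$ is crepant and exceptional over $V$, so (2.1) gives
$$v(u)\geq\mu\,v(X_V)-v(\mathcal M)\geq0.$$

Thus the class $M-\mu X$ is effective on $Y$. If $\Gamma=\{1\}$, this says that $d(R)\leq c_j$ for all $j$, which proves the claim.

If $\Gamma=\langle\iota\rangle$, intersecting with a general fibre $C$ gives $X\cdot C\leq2$. So the preimage of $C$ in $(\mathbb P^1)^3$ has total degree at most two, and some coordinate is constant on each of its components. It contains a general point together with its image under $\iota$. It therefore consists of two coordinate lines exchanged by $\iota$, and $R$ is a coordinate ruling.

(2) Write $\Sigma_i=\mathbb F_e$, with fibre class $\ell$ and a section $\sigma$ of square $-e$. The curve $E$ cut out by $X_V$ is anticanonical. By (2.2) we have $M\equiv\mu E+a\ell$, where $a$ is a positive multiple of $a_i$. Since $\mathcal M$ has no fixed components,
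$$0\leq M\cdot\sigma=\mu(2-e)+a.$$
Hence $e<2$. By (B), the number $E\cdot\sigma=2-e$ is even, so $e=0$. The second projection has degree $M\cdot\sigma=2\mu+a<2\mu$.

(3) Resolve the map $y$ on $\Sigma_i$, and let $C'$ be a general fibre. On the resolution, $E\cdot C'=2$ and $K\cdot C'=-2$. The class $K+E$ is the sum of the exceptional curves weighted by their discrepancies, so $C'$ meets only crepant exceptional curves. Now (2.1) and (2.2) give
$$(M-\mu E)\cdot C'\geq a\,\ell\cdot C'>0.\qquad∎$$

*Proof of Proposition 2.3.* Suppose that $R$ is not a coordinate ruling. By Lemma 2.5(1) and (2), it is linked to a ruling of smaller degree. The involution of that ruling lies in $\mathcal I$ by (C). We conclude by induction on the degree. ∎

## 3. The decomposition group of a Wehler hypersurface

In this section $X\subset Y=(\mathbb P^1)^n$ is very general, and $\tau_i=\tau_{R_i}$. We use two known facts.

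- The group $\operatorname{Pic}(X)$ is generated by $H_1,\dots,H_n$. This is the Lefschetz theorem for $n\geq4$ and the Noether–Lefschetz theorem for $n=3$.
- We have $\operatorname{Bir}(X)=\langle\tau_1\rangle*\dots*\langle\tau_n\rangle$. See [CO, Theorem 1.3 and §3] and, for $n=3$, also [We].

### 3.1. Proof of Theorem 1

**Lemma 3.1.** *The set $\mathcal I$ of all involutions in $\operatorname{Bir}(X)$ satisfies (A), (B) and (C).*

*Proof.* Each involution is conjugate to exactly one $\tau_i$, and the centraliser of $\tau_i$ is $\langle\tau_i\rangle$. So it suffices to treat the $\tau_i$ and transport their covers by conjugation.

Write the equation as $px_i^2+qx_i+r=0$ and take $\delta=q^2-4pr$. Away from $\{p=q=r=0\}$ we have $X_\delta\simeq X$. The three divisors $p=0$, $q=0$, $r=0$ meet transversally, which gives (A).

Let $E$ be the generic fibre over $F_{ij}$. Its divisor class group is generated by the restrictions $L_0,L_1$ of $H_j,H_i$. Both have degree two, which gives (B).

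The classes of degree two are $L_m=L_0+m(L_1-L_0)$. They are distinct, since $\tau_i\tau_j$ has infinite order. The involution $\tau_L$ acts on them by $L'\mapsto2L-L'$. So each $L_m$ is a translate of $L_0$ or $L_1$ under $\langle\tau_i,\tau_j\rangle$, which gives (C). ∎

**Lemma 3.2.** *The fields $R_i$ and $F_{ij}$ lie in pairwise distinct orbits of $\operatorname{Dec}(X)$. Their stabilisers are $J_i$ and $G_{ij}$ respectively.*

*Proof.* The field $R_i$ determines the subgroup $\langle\tau_i\rangle$. The field $F_{ij}$ determines $\langle\tau_i,\tau_j\rangle$, as the group generated by all the $\tau_L$. These free factors of $\operatorname{Bir}(X)$ are pairwise non-conjugate and self-normalising, and each acts trivially on the corresponding field. ∎

**Lemma 3.3.** *Let $\mathcal S$ be the union of the orbits of $R_i$ and $R_j$ under $\langle J_i,J_j\rangle$. If $R\in\mathcal S$ and $R'$ is linked to $R$ over $F_{ij}$, then $R'\in\mathcal S$.*

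*Proof.* Let $L_m$ and $L_{m'}$ be the classes of $R$ and $R'$. We use induction on $|m-m'|$.

Suppose that $|m-m'|=1$. By symmetry we may take $R=R_i$, with class $L_0$. The ruling $R_j$ and its image under an involution in $J_i\setminus T_{R_i}$ are both linked to $R_i$, with classes $L_1$ and $L_{-1}$. The uniqueness in Lemma 2.2(1) then gives $R'\in\mathcal S$.

Otherwise, Lemma 2.2(2) provides a ruling linked to both $R$ and $R'$ whose index lies strictly between $m$ and $m'$. Apply the induction hypothesis twice. ∎

*Proof of Theorem 1.* Let $\varphi\in\operatorname{Dec}(X)$. Proposition 2.3 joins $\varphi(R_1)$ to a coordinate ruling. Following this chain backwards with Lemma 3.3, we find $\varphi(R_1)=\psi(R_i)$ for some $\psi\in\langle J_1,\dots,J_n\rangle$. By Lemma 3.2, $i=1$ and $\psi^{-1}\varphi\in J_1$. ∎

### 3.2. Proof of Theorem 2

**Lemma 3.4.** *For any $\varphi\in\operatorname{Dec}(X)$, the degrees $d(\varphi R_1),\dots,d(\varphi R_n)$ are distinct.*

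*Proof.* Call a birational map of $Y$ *even* if every prime divisor contracted by it or by its inverse has class in $2\operatorname{Pic}(Y)$. Strict transform under an even map induces an automorphism of $\operatorname{Pic}(Y)/2$. Consequently, the even maps form a group.

Let $\pi_i$ be the projection forgetting $x_i$. A divisor contracted by an element of $J_i$ has the form $\pi_i^{-1}(D)$, and its image $Z$ maps birationally onto $D$. The divisor is crepant, because $\operatorname{Dec}(X)$ preserves $\omega$ up to a scalar, so $Z\subset X$.

Push-forward from $X$ under $\pi_i$ sends $H_k$ to $2H_k$ for $k\neq i$, and sends $H_i$ to $2\sum_{k\neq i}H_k$. Thus $D=\pi_{i*}Z$ has even class. So the elements of $J_i$ are even, and by Theorem 1 so is $\varphi$.

The multidegrees of the fibres of the rulings $\varphi R_i$ therefore form a matrix which is invertible modulo two. In particular they are distinct. The claim follows since the $c_k$ are linearly independent over $\mathbb Q$. ∎

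The next lemma holds for any three distinct indices; we call them $1,2,3$.

**Lemma 3.5.** *Let $R=\psi R_3$ with $\psi\in\operatorname{Dec}(X)$. Let $a_1,a_2$ be the coefficients in (2.2) belonging to $\psi F_{13}$ and $\psi F_{23}$. If $a_1<0$ and $a_2\leq0$, then $a_2<0$, and there is $\varphi\in\psi J_3$ with*
$$d(\varphi R_1)<d(R),\qquad d(\varphi R_2)<d(R).$$

*Proof.* Change coordinates by $\psi$, replacing $\mathcal M$ by its transform. Pass to generic fibres over $k=\mathbb C(x_4,\dots,x_n)$. Then $X$ becomes a K3 surface $S$ with a finite double cover $\rho\colon S\to\mathbb P^1_k\times\mathbb P^1_k$.

Outside finitely many points of the base we have $V=\mathbb P(\rho_*\mathcal L)$, where $\mathcal L=\mathcal O_V(1)|_S$. After twisting by a line bundle from the base, $\mathcal L=mH_3$ for some $m\in\mathbb Z$. The determinant of $\rho_*\mathcal L$ has bidegree $(2m-2,2m-2)$, so
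$$N:=-K_V|_S=2mH_3+(4-2m)(H_1+H_2).$$

By (2.2), $\mu N\equiv M|_S-a_1H_1-a_2H_2$. This class is big, because the pencils in $\mathcal M$ together map $S$ birationally onto its image. Hence $N$ has positive degree on the nef classes $H_3$ and $\tau_3^*H_3=2H_1+2H_2-H_3$. These degrees are $16-8m$ and $16+8m$, so $|m|\leq1$.

If $m=0$, then $\Sigma_1=\mathbb F_2$, contrary to Lemma 2.5(2). So, up to a twist, $\mathcal L$ is $H_3$ or $\tau_3^*H_3$. In either case $(V,X_V)$ is isomorphic over the base to the original pair $((\mathbb P^1_k)^3,S)$ with finitely many fibres removed.

This identification is given by an element of $J_3$, and so defines $\varphi\in\psi J_3$. In the new coordinates $M$ has tridegree $(2\mu+a_1,2\mu+a_2,2\mu)$. These three numbers are the degrees $d(\varphi R_i)$ for $i=1,2,3$. Lemma 3.4 gives $a_2\neq0$. ∎

*Proof of Theorem 2.* Let $\varphi\in G_{ij}$. The number $d(\varphi R_i)$ does not involve $c_k$ for $k\neq i,j$, so we may choose these $c_k$ to be larger than it. Every ruling in the descending chain from $\varphi R_i$ then contains $F_{ij}$, and all the links are over $F_{ij}$. Lemmas 3.3 and 3.2 give $\varphi\in\langle J_i,J_j\rangle$.

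For the relations we use a coset graph, as Wright [Wr] does for $\operatorname{Bir}(\mathbb P^2)$. Let $\mathcal G$ be the bipartite graph whose vertices are the translates of the $R_i$ and the $F_{ij}$, and whose edges are the translates of $(R_i,F_{ij})$. A *hexagon* is a translate of a circuit
$$R_i,\ F_{ij},\ R_j,\ F_{jk},\ R_k,\ F_{ik}.$$
We claim that $\mathcal G$ becomes simply connected when the hexagons are filled in.

Take a nontrivial closed path without backtracking, and let $R$ be a ruling of maximal degree on it. Only one ruling has degree $\min c_j$, so $d(R)>\min c_j$. By Lemma 2.5(1), some coefficient in (2.2) is negative. By Lemma 3.5, none of the coefficients is zero. Lemma 2.5(3) now shows that the coefficients belonging to the two neighbours of $R$ on the path are both negative.

By Lemma 3.5, the two edges of the path at $R$ lie on a hexagon whose other two rulings have smaller degree. Replace these two edges by the other four. This lowers either the maximal degree on the path or the number of times it occurs. The claim follows by induction.

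Let $\widetilde G$ be the amalgam in the theorem, and let $\widetilde{\mathcal G}$ be its graph of cosets of the subgroups $J_i$ and $G_{ij}$. This graph is connected. The map $\widetilde G\to\operatorname{Dec}(X)$ is surjective by Theorem 1, and it is injective on each $G_{ij}$. So its kernel acts freely on $\widetilde{\mathcal G}$, and the quotient is $\mathcal G$ by Lemma 3.2.

Every hexagon lifts to a closed path. By the claim the covering is trivial, and hence so is the kernel. ∎

## 4. The decomposition group of an Enriques sextic

Let $X$ be an Enriques sextic with minimal model $S$. The substitution
$$(x_0:x_1:x_2:x_3)=(1:vw:uw:uv)$$
identifies $\mathbb P^3$ birationally with $Q_3=(\mathbb P^1)^3/\langle\iota\rangle$. It identifies $X$ with the quotient of
$$\widetilde X:\quad u^2+v^2+w^2+u^2v^2w^2+q(1,vw,uw,uv)=0.\tag{4.1}$$
For general $q$, the surface $\widetilde X$ is smooth and $\iota$ acts freely on it, as in §2.2.

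We recall some facts from [CD].

- The lattice $\operatorname{Num}(S)$ is $E_{10}=U\oplus E_8(-1)$. By an *isotropic vector* we mean a primitive vector of square zero in the closure of the positive cone.
- Every isotropic vector $e$ has a unique nef translate $\bar e$ under the group generated by reflections in $(-2)$-curves.
- Nef isotropic vectors $f$ correspond to genus one fibrations, with fibre class $2f$. We write $E_f$ for the generic fibre. Each fibration has two half-fibres, and they differ by $K_S$.
- Two nef isotropic vectors with $f\cdot g=1$ give a morphism $(x,y)$ of degree two from the K3 cover to $\mathbb P^1\times\mathbb P^1$. It takes the covering involution to $\iota$.

The involution of the resulting map $S\to Q_2$ is the *Bertini involution* $\tau_{fg}$. Its invariant lattice is $\langle f,g\rangle$, and its fixed field is $\mathbb C(x^2)(xy)$. Thus on $E_f$ it equals $\tau_L$, where $L$ is cut out by a half-fibre of $g$.

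If $S$ is very general, it contains no $(-2)$-curves. The group $\operatorname{Aut}(S)$ is then the level two congruence subgroup of $O^+(E_{10})$, by Barth–Peters [BP] and Nikulin. This group is generated by the Bertini involutions, by Coble and Looijenga (see [Al]).

**Lemma 4.1.** *Let $\Delta$ be the two-dimensional complex whose simplices are the sets of at most three isotropic vectors with pairwise products one. Then $\Delta$ is connected and simply connected.*

*Proof.* Take isotropic vectors $f_1,\dots,f_{10}$ with pairwise products one. The group $W=O^+(E_{10})$ is the Coxeter group with simple roots
$$\alpha_0=\tfrac13\sum f_i-f_8-f_9-f_{10},\qquad\alpha_i=f_{i+1}-f_i\quad(1\leq i\leq9).$$

Every vertex $f$ lies on an edge $\{f,g\}$, and the orthogonal complement of the edge is $E_8(-1)$. The triangles on this edge have third vertex $f+g+\alpha$, with $\alpha$ a root of that complement. Hence $W$ is transitive on ordered triangles.

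For $j=1,2,3$, the vector $f_1+\dots+f_j$ is the fundamental weight dual to $\alpha_j$. So the stabiliser $W_j$ of $\{f_1,\dots,f_j\}$ is generated by all the simple reflections except the $j$-th. Any two simple reflections lie in a common $W_j$. Therefore $W$ is the amalgam of $W_1,W_2,W_3$ along their intersections.

For an action whose strict fundamental domain is a triangle, this property is equivalent to the complex being connected and simply connected [BH, Chapter II.12]. Apply this to the barycentric subdivision of $\Delta$. ∎

### 4.1. Proof of Theorem 3

Here $X$ is very general.

**Lemma 4.2.** *The set $\mathcal I$ of Bertini involutions satisfies (A), (B) and (C).*

*Proof.* Since $f+g$ is ample, the K3 cover is a finite double cover $z^2=\delta$ of $\mathbb P^1\times\mathbb P^1$, with smooth branch curve of bidegree $(4,4)$. The covering involution has no fixed points. So $\delta(0,0)\neq0$, the polynomial $\delta$ is invariant, and $z$ is sent to $-z$. This gives (A), and the two fibrations of $\tau_{fg}$ are $f$ and $g$.

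Every divisor on $E_f$ is the restriction of a divisor $D$ on $S$, and has degree $2f\cdot D$. This gives (B).

If $f\cdot D=1$, then $g=D-\frac12(D^2)f$ is an isotropic vector with $f\cdot g=1$. It is nef, because there are no $(-2)$-curves. A half-fibre of $g$ has the same restriction to $E_f$ as $D$, which gives (C). ∎

*Proof of Theorem 3.* We consider only rulings with involution in $\mathcal I$, and links over their fibrations. Let $N$ be the normal subgroup of $\operatorname{Dec}(X)$ generated by the corresponding groups $T_R$.

Let $\Lambda$ be the graph whose vertices are the edges $\{f,g\}$ of $\Delta$, with two of them adjacent when they share a vector. By Lemma 4.1, $\Lambda$ becomes simply connected when we fill in the triangles of the two types
$$\{f,g\},\{f,g'\},\{f,g''\}\qquad\text{and}\qquad\{f,g\},\{g,h\},\{h,f\}.$$

Let $\widetilde\Lambda$ be the quotient by $N$ of the graph of rulings and links. By Lemma 2.2(1), the map $R\mapsto\tau_R$ defines a covering $\widetilde\Lambda\to\Lambda$. The coordinate rulings are pairwise linked, so $\widetilde\Lambda$ is connected by Proposition 2.3. By Lemma 2.1, $\operatorname{Ine}(X)$ acts transitively on the fibres by deck transformations.

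A triangle of the first type has a closed lift by Lemma 2.2(2).

For a triangle of the second type, the three pencils on the K3 cover define a map $S\to Q_3$. It is birational onto its image, since $\tau_{fg}\neq\tau_{fh}$. The coordinate rulings of this new pair are pairwise linked and induce the three given involutions. Lemma 2.1 transports them to $(\mathbb P^3,X)$, so this triangle also has a closed lift.

Hence $\widetilde\Lambda=\Lambda$. For $\varphi\in\operatorname{Ine}(X)$ there is therefore $\nu\in N$ with $\varphi R_1=\nu R_1$. Then $\nu^{-1}\varphi\in T_{R_1}$, and so $\operatorname{Ine}(X)=N$. Since the Bertini involutions generate $\operatorname{Aut}(S)$, the groups $J_R$ generate $\operatorname{Dec}(X)$.

It remains to see that finitely many suffice. The isotropic vectors $g$ with $f\cdot g=1$ form a torsor under $f^\perp/\mathbb Zf\simeq E_8(-1)$, which is generated by its roots. So Lemma 2.2(2) subdivides every link into links over pairs $\{f,g\},\{f,g'\}$ with $g\cdot g'=1$.

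These links form a connected graph. The group $\operatorname{Dec}(X)$ has finitely many orbits on its edges, because $\operatorname{Aut}(S)$ has finite index in $W$. Thus $\operatorname{Dec}(X)$ is generated by finitely many vertex stabilisers and finitely many further elements. The stabiliser of $R$ contains $J_R$ with finite index, since its image in $\operatorname{Aut}(S)$ fixes an ample class $f+g$. The finitely many elements still needed are themselves products of de Jonquières involutions. ∎

### 4.2. Proof of Theorem 4

Now $S$ is arbitrary. Call two involutions of $S$ *equivalent* if they are induced by two rulings of a single pair whose divisor is birationally identified with $S$. By Lemma 2.1 this is an equivalence relation.

We claim that all the involutions $\tau_L$, for all genus one fibrations of $S$, are equivalent. For a fixed fibration this is Lemma 2.2(1). If $f\cdot g=1$, then $\tau_{fg}$ belongs to both $f$ and $g$. By the connectedness of $\Delta$, it is therefore enough to show that every edge $\{e,e'\}$ satisfies $\bar e=\bar e'$ or $\bar e\cdot\bar e'=1$.

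After applying reflections, we may assume that $h=e+e'$ is nef. If $e$ and $e'$ are both nef, we are done. Otherwise, say $e\cdot C<0$ for a $(-2)$-curve $C$. The reflected vector $e''=e+(e\cdot C)C$ satisfies
$$0<h\cdot e''=1+(e\cdot C)(h\cdot C).$$
So $h\cdot C=0$ and $h\cdot e''=1$. Since $e\cdot e''>0$, we get $e'\cdot e''=0$, and hence $e''=e'$. Thus $\bar e=\bar e'$, which proves the claim.

Over $F=\mathbb C(v^2)$, equation (4.1) defines a curve of bidegree at most $(2,2)$ in the coordinates $vw$ and $uv$. Since $X$ is not uniruled, this curve is smooth of genus one. Hence every Enriques sextic has a ruling, namely $F(vw)$, whose involution has the form $\tau_L$.

Let $\gamma\colon X\dashrightarrow X'$ be a birational map of Enriques sextics, and let $R,R'$ be such rulings. By the claim, $\tau_R$ is equivalent to $\gamma^{-1}\tau_{R'}\gamma$. By Lemma 2.1, the pair $(\mathbb P^3,X)$ then has a ruling inducing $\gamma^{-1}\tau_{R'}\gamma$. A second application of Lemma 2.1 extends $\gamma$ to $\mathbb P^3$. ∎

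## 5. Generators of bounded degree

The argument of Hudson and Pan [P99] shows that the degree bounds known for plane curves have no analogue here.

**Proposition 5.1.** *In the settings of Theorems 1 and 3, the group $\operatorname{Dec}(X)$ is not generated by maps of bounded degree.*

*Proof.* Use the model of §2.2, and let $\rho\colon X\to Q_{n-1}$ be the projection belonging to $R_n$. Choose a very ample divisor $A$ on $Q_{n-1}$. For $m\gg0$, a general $Z\in|m\rho^*A|$ is smooth and maps birationally onto its image $D$. By adjunction, $p_g(Z)\to\infty$ as $m\to\infty$.

Take $s\in\mathbb C(X)^\times$ with divisor $Z-m\rho^*A$. The determinant of the corresponding element of $T_{R_n}$ is the norm of $s$, which vanishes to order one along $D$. So this element contracts the divisor over $D$. That divisor is birational to $Z\times\mathbb P^1$, and its smooth models have $h^{n-2,0}=p_g(Z)$.

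The hypersurfaces contracted by maps of bounded degree have bounded degree, so their smooth models have bounded $h^{n-2,0}$. A hypersurface contracted by a composition is birational to one contracted by a factor. Hence maps of bounded degree cannot generate all the elements constructed above. ∎
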